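\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\epsi}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{A Short Proof of the Scaling Limits for Processes\\ with Fast Nonlinear Mean Reversion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cay\'e, Herdegen and Muhle-Karbe showed that integral functionals of an It\^o process with fast nonlinear mean reversion converge to their averages under a local invariant law, uniformly in probability and, under moment conditions, in $\cS^p$. We prove both statements by two applications of It\^o's formula, one to an explicit corrector and one to a discounted power of the process. The proof uses no time change, change of measure, comparison theorem, ergodic theorem or compactness of measures. It also removes the symmetry hypotheses, the growth condition on the mean-reversion speed, and several of the moment conditions.
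\end{abstract}

\section{Introduction and Main Results}

\paragraph{Motivation}
An investor who faces small nonlinear price impact follows her frictionless target at a large but finite rate. Her tracking error is then a process with fast nonlinear mean reversion \cite{guasoni.weber,chm.trading}, and her costs are integral functionals of this process. Cay\'e, Herdegen and Muhle-Karbe \cite{chm} found the limits of such functionals for coefficients that are merely continuous and adapted.

Their proof is long. After stopping the coefficients and changing time and measure, they enclose the squared process on short intervals between diffusions with discretized parameters, and apply an ergodic theorem to these. A maximal inequality for square-root processes joins the local limits together. Uniform integrability comes from an induction over differential inequalities for the moments.

Other approaches to averaging have been developed under different hypotheses. The corrector method \cite{psv,pv1,pv2} applies It\^o's formula to the solution of a Poisson equation. In its usual form, it needs this solution to be a smooth function of a slow semimartingale. The instance closest to our setting is due to Cai and Fukasawa \cite[Lemma~3.1]{cai.fukasawa}, where the fast variable is one-dimensional and is kept in a bounded interval by reflection. The occupation-measure method \cite{kurtz} instead extracts and identifies limit points of random measures. Cai, Rosenbaum and Tankov \cite{crt} use it to obtain convergence in probability in non-Markovian tracking problems, under abstract conditions on the feedback rule.

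This note shows that a small modification of the corrector method, together with one Lyapunov inequality, yields the results of \cite{chm} in full. We use only textbook facts about ordinary differential equations, stochastic integrals and uniform integrability.

\paragraph{Setting}
All processes live on a stochastic basis $(\Omega,\cF,(\cF_t)_{t\in[0,T]},\bP)$ that satisfies the usual conditions and carries a Brownian motion $W$. We are given continuous adapted processes $b,c,L,M,H,K$ with $c,L,M>0$ and $H,K\geq0$. None of them depends on the parameter $\epsi>0$. The equation studied in \cite{chm} is
\begin{equation}\label{eq:SDE}
dX^\epsi_t=\left(b_t-\frac{c_tL_t}{\epsi}\,g\left(\frac{M_tX^\epsi_t}{\epsi}\right)\right)dt+\sqrt{c_t}\,dW_t,\qquad X^\epsi_0=x^\epsi_0\in\bR,
\end{equation}
where $\limsup_{\epsi\to0}|x_0^\epsi|/\epsi<\infty$. We assume that $g$ is locally Lipschitz and that, for some $a>0$,
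\begin{equation}\label{eq:g}
xg(x)\geq0\quad\text{for all }x,\qquad |g(x)|\geq a\quad\text{for }|x|\geq1/a.
\end{equation}
Then $G(x):=\int_0^xg(y)dy\geq a|x|-1$. The function $f:\bR\to\bR$ to be averaged is Borel measurable and continuous at Lebesgue-almost every point. For some $q'\geq0$ and $C_f>0$, it satisfies
\begin{equation}\label{eq:f}
|f(x)|\leq C_f(1+|x|^{q'}),\qquad x\in\bR.
\end{equation}

\paragraph{Interpretation}
The fast variable is $Z:=X^\epsi/\epsi$; we suppress its dependence on $\epsi$. Near time $t$, and on the time scale $\epsi^2/c_t$, it resembles a diffusion with drift $-L_tg(M_tz)$ and unit volatility. The unnormalized invariant density of that diffusion and the corresponding mean of $f(K_t\,\cdot)$ are
\begin{equation}\label{eq:rho}
\rho_t(z):=\exp\left(-2\frac{L_t}{M_t}G(M_tz)\right),\qquad w_t:=\frac{\int_\bR f(K_tz)\rho_t(z)dz}{\int_\bR\rho_t(z)dz}.
\end{equation}
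The integrals converge because
\begin{equation}\label{eq:tail}
\rho_t(z)\leq\exp\big(2L_t/M_t-2aL_t|z|\big).
\end{equation}

\paragraph{Results}
For completeness, we begin with well-posedness \cite[Proposition~1.1]{chm}.

\begin{proposition}\label{prop:sde}
Equation \eqref{eq:SDE} has exactly one strong solution on $[0,T]$, whatever the values of $\epsi>0$ and $x_0^\epsi\in\bR$.
\end{proposition}

The first limit theorem involves no moment conditions.

\begin{theorem}\label{thm:up}
As $\epsi\to0$,
\begin{equation}\label{eq:limit}
\int_0^\cdot H_sf\left(\frac{K_sX^\epsi_s}{\epsi}\right)ds\longrightarrow\int_0^\cdot H_s\frac{\int_\bR f\big(\frac{K_s}{M_s}y\big)\exp\big(-2\frac{L_s}{M_s}G(y)\big)dy}{\int_\bR\exp\big(-2\frac{L_s}{M_s}G(y)\big)dy}\,ds
\end{equation}
uniformly on $[0,T]$ in probability.
\end{theorem}

The substitution $y=M_sz$ shows that the right-hand side equals $\int_0^\cdot H_sw_sds$. To state the conditions for convergence of moments, write
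\[
B_t:=\int_0^t\frac{b_s^2}{c_s}ds,\qquad\Lambda_t:=L_tc_t\wedge M_t,
\]
and fix $p\geq1$.

\begin{assumption}\label{ass:B}
$\bE[\exp(2B_T)]<\infty$.
\end{assumption}

\begin{assumption}\label{ass:moments}
There is $r>p$ such that, with $n:=2q'r\vee1$,
\[
\bE\left[\int_0^T\Big(\Lambda_t^{-4n}+c_t^{4n}+H_t^r+\big(H_tK_t^{q'}\big)^{2r}\Big)dt\right]<\infty.
\]
\end{assumption}

\begin{theorem}\label{thm:Sp}
Under Assumptions \ref{ass:B} and \ref{ass:moments}, the limit in \eqref{eq:limit} belongs to $\cS^p([0,T])$, and the convergence takes place in this space:
\[
\lim_{\epsi\to0}\bE\left[\sup_{t\in[0,T]}\left|\int_0^tH_sf\left(\frac{K_sX_s^\epsi}{\epsi}\right)ds-\int_0^tH_sw_sds\right|^p\right]=0.
\]
\end{theorem}

\begin{remark}\label{rem:strength}
Theorems \ref{thm:up} and \ref{thm:Sp} contain Theorems 1.2 and 1.4 of \cite{chm}, respectively.

(i) In \cite{chm}, the function $g$ is locally Lipschitz, odd and nondecreasing, with $\liminf_{x\to\infty}g(x)/x^q>0$ for some $q\geq1$. This implies \eqref{eq:g}. The function $f$ satisfies \eqref{eq:f} and is even and locally of finite variation, so it has at most countably many discontinuities.

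(ii) Assumption 1 of \cite{chm} is $\bE[\exp(8B_T)]<\infty$. For $r=p(1+\eta)$, the first two terms in Assumption 2 of \cite{chm} require
\[
\bE\Big[\sup_{t\leq T}\Lambda_t^{-4n\frac{q+1}{q-1}}\Big]+\bE\Big[\sup_{t\leq T}c_t^{4n}\Big]<\infty,
\]
where for $q=1$ the first condition means that $\Lambda$ is bounded below by a positive constant. The next two terms are our conditions on $H$ and $K$. Hence Assumptions \ref{ass:B} and \ref{ass:moments} hold. We do not need the remaining three terms, which concern $1/(L\wedge M)$, $M/L$ and $\exp(\eta L/M)$.

(iii) Condition \eqref{eq:g} also admits sublinear and even bounded $g$. For such $g$, \cite[Remark~1.5(ii)]{chm} obtains convergence at fixed times when $c$ is constant, and leaves general $c$ open. The theorems above allow random $c$ and give convergence uniformly in time.
\end{remark}

The proof rests on two observations. First, if a centered integrand has compact support in the fast variable, then so does the derivative of its corrector. We take this derivative from the classical one-dimensional formula used in \cite[Lemma~3.1]{cai.fukasawa}, and freeze it on a time grid, a device that goes back to Khasminskii \cite{khasminskii.68}. On a compact set, continuity of the coefficients suffices to control the freezing error. So the slow variables are never differentiated, and no auxiliary diffusion is introduced.

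Second, only time-integrated moments of $Z$ are needed, and a single Lyapunov inequality provides them. Lyapunov arguments are classical \cite{khasminskii.book}, and the use of powers of $Z$ and of the quantity $\Lambda$ comes from \cite[Lemma~A.1]{chm}. Here the discount factor $e^{-B}$ takes the place of the change of measure. The resulting bound serves both to remove the truncation and to prove uniform integrability.

The rest of the note has three parts. Section~\ref{sec:sde} proves Proposition~\ref{prop:sde} and records It\^o's formula in the form we need. Section~\ref{sec:proofs} proves the two theorems. Appendix~\ref{app:moment} contains the moment estimate, which depends only on Section~\ref{sec:sde}.

\section{Proof of Proposition~\ref{prop:sde}}\label{sec:sde}

Put $S_t:=\int_0^tb_sds+\int_0^t\sqrt{c_s}\,dW_s$. A continuous adapted process $X^\epsi$ solves \eqref{eq:SDE} if and only if $U:=X^\epsi-S$ solves, path by path, the ordinary differential equation
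\[
\dot U_t=-\frac{c_tL_t}{\epsi}\,g\left(\frac{M_t(U_t+S_t)}{\epsi}\right),\qquad U_0=x_0^\epsi.
\]
The right-hand side is continuous, and it is locally Lipschitz in $U_t$ uniformly in $t$. So there is a unique maximal solution. By \eqref{eq:g}, we have $U_t\dot U_t\leq0$ whenever $|U_t|>\max_{s\leq T}|S_s|$. The solution therefore stays bounded and exists on all of $[0,T]$. It is adapted, because $U_t$ depends continuously on the paths of $(c,L,M,S)$ on $[0,t]$.\qed

\medskip

For $u\in C^1(\bR)$, define
\begin{equation}\label{eq:A}
\cA_tu(z):=c_t\Big(\tfrac12u'(z)-L_tg(M_tz)u(z)\Big)=\frac{c_t}{2\rho_t(z)}(\rho_tu)'(z).
\end{equation}
We have $\epsi^2dZ_t=-c_tL_tg(M_tZ_t)dt+\epsi\,dS_t$ and $\epsi^2d\langle Z\rangle_t=c_tdt$. Thus It\^o's formula, applied to an antiderivative of $u$, reads
\begin{equation}\label{eq:Ito}
\epsi^2\int_{Z_{t_0}}^{Z_{t_1}}u(z)dz=\int_{t_0}^{t_1}\cA_su(Z_s)ds+\epsi\int_{t_0}^{t_1}u(Z_s)dS_s,\qquad0\leq t_0\leq t_1\leq T.
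\end{equation}

\section{Proofs of Theorems~\ref{thm:up} and \ref{thm:Sp}}\label{sec:proofs}

\subsection{Compactly supported integrands}

We first average integrands that are centered and vanish for large values of the fast variable.

\begin{lemma}\label{lem:compact}
Let $k>0$. Let $\Phi_t(z)$ be a random field, not depending on $\epsi$, that is continuous in $(t,z)\in[0,T]\times\bR$, adapted for each $z$, and zero for $|z|\geq k$. If $\int_\bR\Phi_t(z)\rho_t(z)dz=0$ for all $t$, then $\int_0^\cdot\Phi_s(Z_s)ds\to0$ uniformly in probability as $\epsi\to0$.
\end{lemma}

\begin{proof}
Set
\[
u_t(z):=\frac{2}{c_t\rho_t(z)}\int_{-\infty}^z\Phi_t(y)\rho_t(y)dy.
\]
Then $\cA_tu_t=\Phi_t$ by \eqref{eq:A}. The field $u$ and its $z$-derivative $u'$ are adapted and continuous in $(t,z)$. Both vanish for $|z|\geq k$, because $\Phi_t$ is centered. In particular, $\|u\|:=\sup_{t,z}|u_t(z)|$ is a finite random variable that does not depend on $\epsi$.

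Write $[s]:=\epsi\lfloor s/\epsi\rfloor$. The multiples of $\epsi$ divide $[0,t]$ into at most $T/\epsi+1$ intervals. On each of them, apply \eqref{eq:Ito} to $u_{t_0}$, where $t_0$ is the left endpoint.\footnote{The function $u_{t_0}$ is an $\cF_{t_0}$-measurable random element of the separable space of $C^1$ functions supported in $[-k,k]$. Formula \eqref{eq:Ito} holds for such elements: this is immediate if they take countably many values, and the general case follows by uniform approximation in the $C^1$ norm.} Summing over the intervals gives
\[
\sup_{t\leq T}\left|\int_0^t\cA_su_{[s]}(Z_s)ds\right|\leq2k\|u\|\,\epsi^2\Big(\frac T\epsi+1\Big)+\sup_{t\leq T}\left|\epsi\int_0^tu_{[s]}(Z_s)dS_s\right|.
\]
In the last term, the drift part is at most $\epsi\|u\|\int_0^T|b_s|ds$, and the local martingale part has quadratic variation at most $\epsi^2\|u\|^2\int_0^Tc_sds$. Continuous local martingales started at zero tend to zero uniformly in probability if their quadratic variations do \cite[Proposition~17.6]{kallenberg}. Hence the right-hand side tends to zero in probability.

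Finally, $\Phi_s-\cA_su_{[s]}=\cA_s(u_s-u_{[s]})$ tends to zero uniformly in $(s,z)$, path by path. Indeed, it vanishes for $|z|\geq k$. On $[0,T]\times[-k,k]$, the coefficients of $\cA$ are bounded and $u,u'$ are uniformly continuous.
\end{proof}

\subsection{Removal of the truncation}

We now prove Theorem~\ref{thm:up}. Put $Y_t:=H_t(f(K_tZ_t)-w_t)$. Since $f$ can be replaced by $-f$, it suffices to show that the nonnegative random variable $\sup_{t\leq T}\int_0^tY_sds$ tends to zero in probability.

\paragraph{Step 1: Approximation.}
For integers $j\geq1$, define
\[
f_j(x):=(1+|x|^{q'})\sup_{y\in\bR}\left\{\frac{f(y)}{1+|y|^{q'}}-j|x-y|\right\}.
\]
The supremum is the usual $j$-Lipschitz envelope of a bounded function. So $f_j$ is continuous, satisfies \eqref{eq:f}, and dominates $f$. Only points with $|x-y|\leq2C_f/j$ matter in the supremum, so $f_j\to f$ at every continuity point of $f$.

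Introduce the cutoffs $\chi_j(z):=(j+1-|z|)^+\wedge1$ and $\theta^j_t:=(jK_t)\wedge1$,\footnote{The second cutoff is needed only because $K$ may vanish while $f$ is discontinuous at zero.} and set
\[
w^j_t:=\frac{\int_\bR f_j(K_tz)\chi_j(z)\rho_t(z)dz}{\int_\bR\chi_j(z)\rho_t(z)dz},\qquad\Phi^j_t(z):=H_t\theta_t^j\chi_j(z)\big(f_j(K_tz)-w^j_t\big).
\]
Each $\Phi^j$ satisfies the hypotheses of Lemma~\ref{lem:compact} with $k=j+1$.

The denominators of $w_t$ and $w_t^j$ are at least $\min_{t\leq T}\int_{-1}^1\rho_t(z)dz>0$. By \eqref{eq:f} and \eqref{eq:tail}, $w_t$ and $w^j_t$ are therefore bounded on each path, uniformly in $t$ and $j$. If $K_t>0$, then $f_j(K_tz)\to f(K_tz)$ for almost every $z$, so $w_t^j\to w_t$ by dominated convergence. Dominated convergence in $t$ now gives, almost surely as $j\to\infty$,
\begin{equation}\label{eq:errors}
\Delta_j:=\int_0^T\one_{\{K_t>0\}}H_t|w^j_t-w_t|dt\to0,\qquad\ell_j:=\int_0^T\one_{\{0<K_t<1/j\}}dt\to0.
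\end{equation}
Neither $\Delta_j$ nor $\ell_j$ depends on $\epsi$.

\paragraph{Step 2: Passage to the limit.}
Let $\lambda_t:=\theta^j_t\chi_j(Z_t)\in[0,1]$. Since $f\leq f_j$ and $H\geq0$,
\[
Y_t\leq\Phi^j_t(Z_t)+\lambda_tH_t(w^j_t-w_t)+(1-\lambda_t)Y_t.
\]
If $K_t=0$, then $w_t=f(0)$, so $Y_t=\lambda_t=0$. The last term thus vanishes unless $|Z_t|>j$ or $0<K_t<1/j$. The inequalities of Cauchy--Schwarz and Markov yield
\begin{equation}\label{eq:main}
\sup_{t\leq T}\int_0^tY_sds\leq\sup_{t\leq T}\int_0^t\Phi^j_s(Z_s)ds+\Delta_j+\left(\int_0^TY_s^2ds\right)^{1/2}\left(\frac1j\int_0^T|Z_s|ds+\ell_j\right)^{1/2}.
\end{equation}
We have $|Y_s|\leq\Gamma(1+|Z_s|^{q'})$ for a finite random variable $\Gamma$ that depends on neither $s$ nor $\epsi$. By Lemma~\ref{lem:moment}, both $\int_0^TY_s^2ds$ and $\int_0^T|Z_s|ds$ are therefore bounded in probability as $\epsi\to0$. Denote the sum of the last two terms of \eqref{eq:main} by $E^{\epsi,j}$. Then \eqref{eq:errors} implies
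\[
\lim_{j\to\infty}\limsup_{\epsi\to0}\bP\big[E^{\epsi,j}>\delta\big]=0\qquad\text{for every }\delta>0.
\]
For fixed $j$, the first term on the right of \eqref{eq:main} tends to zero in probability by Lemma~\ref{lem:compact}. Letting first $\epsi\to0$ and then $j\to\infty$ proves Theorem~\ref{thm:up}.\qed

\subsection{Convergence of moments}

We turn to Theorem~\ref{thm:Sp}. Write $I^\epsi$ and $I$ for the two sides of \eqref{eq:limit}, and take $r$ and $n$ from Assumption~\ref{ass:moments}. We separate $Z$ from $H$ and $K$ as in \cite[Lemma~A.3]{chm}. Jensen's inequality, \eqref{eq:f} and $xy\leq x^2+y^2$ give
\[
\sup_{t\leq T}|I_t^\epsi|^r\leq C\int_0^T\Big(H_t^r+\big(H_tK_t^{q'}\big)^{2r}+|Z_t|^{2q'r}\Big)dt,
\]
with $C$ depending only on $C_f$, $r$ and $T$. Since $|Z_t|^{2q'r}\leq1+|Z_t|^n$, Lemma~\ref{lem:moment} with $\tau=T$ and the two assumptions show that $\sup_{t\leq T}|I^\epsi_t|$ is bounded in $L^r$ for small $\epsi$. By Theorem~\ref{thm:up} and Fatou's lemma, $\sup_{t\leq T}|I_t|\in L^r$ as well. Thus $\sup_{t\leq T}|I_t^\epsi-I_t|$ is bounded in $L^r$ and tends to zero in probability. As $r>p$, its $p$-th power is uniformly integrable, so it tends to zero in $L^p$.\qed

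\appendix
\section{A Moment Estimate}\label{app:moment}

The following bound holds without Assumptions \ref{ass:B} and \ref{ass:moments}.

\begin{lemma}\label{lem:moment}
Let $n\geq1$ be real, and put $R_t:=e^{2B_t}+c_t^{4n}+\Lambda_t^{-4n}$. There is a constant $C$, depending only on $n$ and $a$, such that for all $\epsi>0$ and all stopping times $\tau\leq T$,
\begin{equation}\label{eq:moment}
\bE\left[\int_0^\tau|Z_t|^ndt\right]\leq\epsi^2|Z_0|^{2n+1}+C\,\bE\left[\int_0^\tau R_tdt\right].
\end{equation}
In particular, $\int_0^T|Z_t|^ndt$ is bounded in probability as $\epsi\to0$.
\end{lemma}

\begin{proof}
We first note that
\begin{equation}\label{eq:coercive}
c_tL_t\,z\,g(M_tz)\geq a\Lambda_t|z|-1,\qquad z\in\bR.
\end{equation}
If $M_t|z|\geq1/a$, this follows from \eqref{eq:g} and $\Lambda_t\leq c_tL_t$. Otherwise the right-hand side is negative, because $\Lambda_t\leq M_t$, while the left-hand side is nonnegative.

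Let $m:=2n+1$ and $V_t:=\epsi^2e^{-B_t}|Z_t|^m/m$. Apply \eqref{eq:Ito} with $u(z)=z|z|^{m-2}$, and then the product rule. This shows that $V-\int_0^\cdot D_tdt$ is a local martingale, where, omitting the time index,
\[
D=e^{-B}|Z|^{2n-1}\left(nc-cLZg(MZ)+bX^\epsi-\frac{(bX^\epsi)^2}{mc}\right).
\]
Set $\alpha:=a\Lambda/2$ and $\beta:=mc+1$. By \eqref{eq:coercive} and $y-y^2/(mc)\leq mc/4$, the bracket is at most $\beta-2\alpha|Z|$. For $x\geq0$,
\[
x^{2n-1}(\beta-\alpha x)\leq\beta^{2n}\alpha^{1-2n}\qquad\text{and}\qquad x^n\leq\alpha e^{-B}x^{2n}+e^B\alpha^{-1}.
\]
The first inequality holds because its left-hand side is negative for $x>\beta/\alpha$. The second follows from the inequality of arithmetic and geometric means. Since $e^{-B}\leq1$, we obtain
\[
D+|Z|^n\leq\beta^{2n}\alpha^{1-2n}+e^B\alpha^{-1}\leq\beta^{4n}+\alpha^{-(4n-2)}+e^{2B}+\alpha^{-2}\leq CR.
\]
The last step uses $R\geq1$ and that the exponents $4n-2$ and $2$ lie in $[0,4n]$. Now integrate up to $\tau\wedge\sigma_i$, where $(\sigma_i)$ localizes the local martingale, and take expectations. As $V\geq0$ and $V_0\leq\epsi^2|Z_0|^{2n+1}$, monotone convergence gives \eqref{eq:moment}.

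For the last assertion, choose $\tau:=\inf\{t:\int_0^tR_sds\geq k\}\wedge T$ with $k>0$. Since $Z_0=x_0^\epsi/\epsi$ stays bounded as $\epsi\to0$, Markov's inequality gives
\[
\limsup_{\epsi\to0}\bP\left[\int_0^T|Z_t|^ndt>k^2\right]\leq\bP\left[\int_0^TR_tdt\geq k\right]+\frac Ck.
\]
The process $R$ has continuous paths, so the right-hand side tends to zero as $k\to\infty$.
\end{proof}

\end{document}
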